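\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of Kurihara's inequality for\\
cosine sequences of distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a distance-regular graph with distinct eigenvalues
$\theta_0>\theta_1>\cdots>\theta_d$ and cosine sequences $u_i(\theta_j)$.
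Kurihara recently showed that, for $2\le i\le d$, the ratio
$(1-u_i(\theta_j))/(1-u_1(\theta_j))$ is strictly larger at $j=1$ than
at any $j\ge2$. This settled a conjecture of Cioab\u{a}, Gupta,
Ihringer, and Kurihara and determined the least Euclidean distortion
of the graph. We prove the same theorem by summing one Cauchy--Schwarz
inequality over the pairs of vertices at distance $i$.
The proof needs neither a matrix representation nor the
Perron--Frobenius theorem.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

This paper gives a short proof of the inequality between cosine
sequences that determines the least Euclidean distortion of a
distance-regular graph. The inequality and its equality condition are
due to Kurihara~\cite{Kurihara}. We obtain both from a single
application of the Cauchy--Schwarz inequality.

The problem comes from the theory of metric embeddings.
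Linial, London, and Rabinovich~\cite{LLR} showed that the least
Euclidean distortion of a graph can be found by semidefinite programming.
For distance-regular graphs, Vallentin~\cite{Vallentin} derived from
this a lower bound in terms of eigenvalues, and he conjectured that the
bound is always attained.
Cioab\u{a}, Gupta, Ihringer, and Kurihara~\cite{CGIK} found
counterexamples and extended the bound.
They observed that the extended bound would be exact if a certain ratio
of cosines were always largest at the second largest eigenvalue.
They stated this as \cite[Conjecture~1.7]{CGIK} and verified it for
diameter three. Kurihara~\cite{Kurihara} proved it for every diameter.

To state his theorem, let $\Gamma$ be a distance-regular graph with
diameter $d\ge1$, valency $k$, and distinct eigenvalues
$k=\theta_0>\theta_1>\cdots>\theta_d$.
Denote the cosine sequence of $\theta_j$ by
$u_0(\theta_j),\ldots,u_d(\theta_j)$; the definition is given in
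Section~\ref{sec:preliminaries}.
As $u_1(\theta_j)=\theta_j/k<1$ for $j\ge1$, we may define
\[
  S_i(\theta_j)=\frac{1-u_i(\theta_j)}{1-u_1(\theta_j)}
  \qquad(1\le i,j\le d).
\]

\begin{theorem}[{Kurihara~\cite[Theorem~1.1]{Kurihara}}]
\label{thm:main}
Every finite connected distance-regular graph of diameter $d\ge1$
satisfies
\[
  S_i(\theta_j)\le S_i(\theta_1)\qquad(1\le i,j\le d),
\]
and the inequality is strict exactly when $i\ge2$ and $j\ge2$.
\end{theorem}

The proof in~\cite{Kurihara} is the only earlier one known to us.
It constructs an element of the Bose--Mesner algebra with eigenvalues
$S_i(\theta_j)$, together with a special basis of a $d$-dimensional
module. It then computes the representing matrix from intersection
numbers, shows that this matrix is nonnegative and irreducible, and
applies the Perron--Frobenius theorem.

The proof in Section~\ref{sec:proof} needs none of these steps.
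We regard the cosine sequence of $\theta_j$ as a function $\psi_j$ on
the vertices, through the distance from a fixed vertex.
We write down a function $g$ such that
\[
  \bigl(\psi_j(y)-\psi_j(z)\bigr)^2
  \le\bigl(\psi_1(y)-\psi_1(z)\bigr)\bigl(g(y)-g(z)\bigr)
\]
for all vertices $y,z$, with equality on every edge.
The theorem follows by comparing the sum over the pairs at distance $i$
with the sum over the edges. One pair suffices for strictness.

We share two ingredients with~\cite{Kurihara}: functions of the distance
from a fixed vertex, and the classical fact that the cosine sequence of
$\theta_1$ is strictly decreasing. We include a proof of this fact.
The Dirichlet forms used below appear in \cite[Remark~3.3]{Kurihara}
as an interpretation of the matrix entries.
In terms of that matrix, our estimate amounts to the Schur test with
the positive eigenvector found there; the simplification comes from
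making the estimate on pairs of vertices, where no matrix has to be
constructed.
The use of the Cauchy--Schwarz inequality with weights along a path is
well known from bounds on spectral gaps of Markov chains; see
Kahale~\cite{Kahale}. Summing a two-point inequality to compare
Dirichlet forms is also the method behind the Stroock--Varopoulos
inequality; see \cite[Section~2]{MOS}.

Finally, we recall the application to embeddings.
Let $\partial$ be the distance in $\Gamma$.
The \emph{distortion} $\dist F$ of an injective map $F$ from the vertex
set to a Euclidean space is the largest of the ratios
$\|F(y)-F(z)\|/\partial(y,z)$, $y\ne z$, divided by the smallest.
Write $c_2(\Gamma)$ for the infimum of $\dist F$ over all such $F$.

\begin{corollary}[{Kurihara~\cite[Corollary~1.2]{Kurihara}}]
\label{cor:distortion}
We have
\[
  c_2(\Gamma)^2=\max_{d/2<i\le d}\frac{i^2}{S_i(\theta_1)},
\]
and the infimum defining $c_2(\Gamma)$ is achieved by the standard
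representation for $\theta_1$.
\end{corollary}

For completeness, Section~\ref{sec:distortion} contains the known
deduction of this formula from Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:preliminaries}

Our notation is that of~\cite{Kurihara}. The basic facts on cosine
sequences recalled here can be found in \cite[Section~4.1]{BCN}.

Let $\Gamma$ be a finite connected simple graph with vertex set $X$ and
diameter $d\ge1$, and let $\Gamma_i(y)$ be the set of vertices at
distance $i$ from $y$.
We assume that $\Gamma$ is \emph{distance-regular}. This means that
there are constants $c_i,a_i,b_i$ such that, for every $y$, each vertex
of $\Gamma_i(y)$ has $c_i$ neighbors in $\Gamma_{i-1}(y)$, $a_i$ in
$\Gamma_i(y)$, and $b_i$ in $\Gamma_{i+1}(y)$.
We have $c_i+a_i+b_i=k$, $c_0=b_d=0$, and $c_1=1$, and all other $b_i$
and $c_i$ are positive.
The size $k_i$ of $\Gamma_i(y)$ does not depend on $y$.

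Let $A_i$ be the adjacency matrix of the relation $\partial(y,z)=i$.
There is a polynomial $v_i$ of degree $i$ with $A_i=v_i(A_1)$, and the
\emph{cosine sequence} of $\theta_j$ is given by
$u_i(\theta_j)=v_i(\theta_j)/k_i$.
It starts with $1,\theta_j/k$ and obeys the recurrence
\begin{equation}
\label{eq:recurrence}
  c_pu_{p-1}(\theta_j)+a_pu_p(\theta_j)+b_pu_{p+1}(\theta_j)
  =\theta_ju_p(\theta_j)\qquad(0\le p\le d).
\end{equation}
Here and below, terms with coefficient $c_0$ or $b_d$ are zero.
For $1\le p,j\le d$, write
$h_p^{(j)}=u_{p-1}(\theta_j)-u_p(\theta_j)$.
Then~\eqref{eq:recurrence} reads
\begin{equation}
\label{eq:differences}
  (k-\theta_j)u_p(\theta_j)=b_ph_{p+1}^{(j)}-c_ph_p^{(j)}.
\end{equation}
The cases $p=0$ and $p=1$ give
\begin{equation}
\label{eq:first-two}
  h_1^{(j)}=1-\frac{\theta_j}{k}>0,
  \qquad
  \frac{h_2^{(j)}}{h_1^{(j)}}=\frac{\theta_j+1}{b_1}
  \quad\text{if }d\ge2.
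\end{equation}

Equip $\R^X$ with the standard inner product.
For $1\le i\le d$ and $f,g\in\R^X$, put
\begin{equation}
\label{eq:form}
  \Q_i(f,g)
  =\frac1{k_i}\sum_{\{y,z\}:\,\partial(y,z)=i}
     \bigl(f(y)-f(z)\bigr)\bigl(g(y)-g(z)\bigr)
  =\ip{f-\frac{A_if}{k_i}}{g}.
\end{equation}
The sum runs over unordered pairs, and the second equality follows by
expanding the product.

Choose a base vertex $x$ and define $\psi_j\in\R^X$ by
$\psi_j(y)=u_{\partial(x,y)}(\theta_j)$.
Equation~\eqref{eq:recurrence} says that $A_1\psi_j=\theta_j\psi_j$.
Hence $A_i\psi_j=k_iu_i(\theta_j)\psi_j$, and
$\Q_i(\psi_j,g)=(1-u_i(\theta_j))\ip{\psi_j}{g}$.
It follows that
\begin{equation}
\label{eq:key}
  \Q_i(\psi_j,g)=S_i(\theta_j)\,\Q_1(\psi_j,g)
  \qquad(1\le i,j\le d,\ g\in\R^X).
\end{equation}

The next lemma is a textbook result \cite[Lemma~13.2.1]{Godsil}, which
is quoted without proof in~\cite{Kurihara}.
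We prove it only to keep the paper self-contained.
The argument is a familiar one for birth and death chains; for its last
step, compare \cite[Lemma~2.1]{CS}.

\begin{lemma}
\label{lem:monotone}
We have $h_p^{(1)}>0$ for $1\le p\le d$.
\end{lemma}

\begin{proof}
Write $h_p=h_p^{(1)}$. Rayleigh's principle, applied to $f$ minus its
mean, gives
\[
  \Q_1(f,f)\ge\frac{1-\theta_1/k}{|X|}
    \sum_{\{y,z\}\subseteq X}\bigl(f(y)-f(z)\bigr)^2
  \qquad(f\in\R^X),
\]
with equality for $f=\psi_1$.
Take $f(y)=\sum_{\partial(x,y)<p\le d}|h_p|$.
Then $|f(y)-f(z)|\ge|\psi_1(y)-\psi_1(z)|$ for all $y,z$, with equality
on edges. Replacing $\psi_1$ by $f$ thus leaves the left side unchanged
and decreases no term on the right, so no term can increase.
For $y=x$ and $z\in\Gamma_d(x)$, this gives
$\sum_p|h_p|=|\sum_ph_p|$.
As $h_1>0$, every $h_p$ is nonnegative.

Suppose that some $h_p$ is zero, and take the least such $p$.
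Then $p\ge2$, and~\eqref{eq:differences} gives
\[
  (k-\theta_1)u_{p-1}(\theta_1)=-c_{p-1}h_{p-1}<0
  \le b_ph_{p+1}=(k-\theta_1)u_p(\theta_1).
\]
This contradicts $u_{p-1}(\theta_1)=u_p(\theta_1)$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equality is clear if $i=1$ or $j=1$, so let $i,j\ge2$.
Write $\alpha_p=h_p^{(1)}$ and $\beta_p=h_p^{(j)}$.
Each $\alpha_p$ is positive by Lemma~\ref{lem:monotone}, so we may define
\[
  g(y)=\sum_{\partial(x,y)<p\le d}\frac{\beta_p^2}{\alpha_p}
  \qquad(y\in X).
\]
Let $y\in\Gamma_r(x)$ and $z\in\Gamma_s(x)$, where $r\le s$.
The Cauchy--Schwarz inequality
\[
  \Biggl(\sum_{r<p\le s}\beta_p\Biggr)^2
  \le\Biggl(\sum_{r<p\le s}\alpha_p\Biggr)
     \Biggl(\sum_{r<p\le s}\frac{\beta_p^2}{\alpha_p}\Biggr)
\]
says that
\begin{equation}
\label{eq:pair}
  \bigl(\psi_j(y)-\psi_j(z)\bigr)^2
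  \le\bigl(\psi_1(y)-\psi_1(z)\bigr)\bigl(g(y)-g(z)\bigr).
\end{equation}
If $y$ and $z$ are adjacent, then the sums have at most one term, and
equality holds. If $y=x$ and $z\in\Gamma_i(x)$, then the sums include
$p=1$ and $p=2$, and the inequality is strict because
$\beta_2/\beta_1\ne\alpha_2/\alpha_1$ by~\eqref{eq:first-two}.
Summing~\eqref{eq:pair} over the edges and over the pairs at distance
$i$, we get
\[
  \Q_1(\psi_j,\psi_j)=\Q_1(\psi_1,g),
  \qquad
  \Q_i(\psi_j,\psi_j)<\Q_i(\psi_1,g).
\]
By~\eqref{eq:key} and $\Q_1(\psi_j,\psi_j)>0$, we conclude that
\[
  S_i(\theta_j)
  =\frac{\Q_i(\psi_j,\psi_j)}{\Q_1(\psi_j,\psi_j)}
  <\frac{\Q_i(\psi_1,g)}{\Q_1(\psi_1,g)}
  =S_i(\theta_1).
  \qedhere
\]
\end{proof}

\begin{remark}
\label{rem:gap}
The proof also bounds the size of the gap.
Let $i,j\ge2$, and let $m_j$ be the multiplicity of $\theta_j$.
By Lagrange's identity and~\eqref{eq:first-two}, for each of the $k_i$
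pairs $\{x,z\}$ with $z\in\Gamma_i(x)$, the two sides
of~\eqref{eq:pair} differ by
\[
  \sum_{1\le p<q\le i}\alpha_p\alpha_q
    \left(\frac{\beta_p}{\alpha_p}-\frac{\beta_q}{\alpha_q}\right)^2
  \ge\alpha_1\alpha_2
    \left(\frac{\beta_1}{\alpha_1}-\frac{\beta_2}{\alpha_2}\right)^2
  =\frac{\beta_1^2(\theta_1-\theta_j)^2}{b_1(\theta_1+1)}.
\]
The standard multiplicity formula $\|\psi_j\|^2=|X|/m_j$ gives
$\Q_1(\psi_j,\psi_j)=\beta_1|X|/m_j$. Therefore
\[
  S_i(\theta_1)-S_i(\theta_j)
  \ge\frac{m_j(k-\theta_j)(\theta_1-\theta_j)^2}
          {|X|\,k\,b_1(\theta_1+1)}.
\]
This is an equality when $d=2$, since~\eqref{eq:pair} is then an
equality for every pair not containing $x$.
\end{remark}

\section{Least Euclidean distortion}
\label{sec:distortion}

The argument of this section follows~\cite{Vallentin,CGIK,Kurihara}.
The \emph{standard representation} for $\theta_1$ is a map $\iota_1$
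from $X$ to the $\theta_1$-eigenspace with
$\ip{\iota_1(y)}{\iota_1(z)}=u_{\partial(y,z)}(\theta_1)$.
It is obtained by projecting the coordinate vectors orthogonally onto
that eigenspace and rescaling; see \cite[Proposition~4.4.1]{BCN}.

\begin{proof}[Proof of Corollary~\ref{cor:distortion}]
Rescale $\iota_1$ so that the edges have length one.
Vertices at distance $i$ then have images at distance
$\sqrt{S_i(\theta_1)}$, which is positive by Lemma~\ref{lem:monotone}.
The triangle inequality along a geodesic gives $S_i(\theta_1)\le i^2$,
and also $S_{2i}(\theta_1)\le4S_i(\theta_1)$ when $2i\le d$.
Hence
\[
  (\dist\iota_1)^2=\max_{1\le i\le d}\frac{i^2}{S_i(\theta_1)}
  =\max_{d/2<i\le d}\frac{i^2}{S_i(\theta_1)}.
\]

For the lower bound, consider the symmetric matrix
$S_i(\theta_1)(I-A_1/k)-(I-A_i/k_i)$.
Its eigenvalues are $0$ and the numbers
$(1-\theta_j/k)(S_i(\theta_1)-S_i(\theta_j))$ for $1\le j\le d$.
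They are nonnegative by Theorem~\ref{thm:main}, so
\begin{equation}
\label{eq:wirtinger}
  \Q_i(f,f)\le S_i(\theta_1)\,\Q_1(f,f)\qquad(f\in\R^X).
\end{equation}
This is the Wirtinger inequality of \cite[Proposition~4.2]{Kurihara}.
Let $F$ be an embedding of distortion $D$, scaled so that
$\partial(y,z)\le\|F(y)-F(z)\|\le D\,\partial(y,z)$ for all $y,z$.
There are $|X|k_i/2$ unordered pairs at distance $i$.
Adding~\eqref{eq:wirtinger} over the coordinate functions of $F$
therefore gives $i^2\le S_i(\theta_1)D^2$ for every $1\le i\le d$.
Thus $D\ge\dist\iota_1$.
\end{proof}

\end{document}
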